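\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{Ex}[lem]{Example}
\newtheorem{Discussion}[lem]{Remark}
\newtheorem{Para}[lem]{}
\newenvironment{ex}{\begin{Ex}\rm}{\end{Ex}}
\newenvironment{para}{\begin{Para}\rm}{\end{Para}}
\newenvironment{disc}{\begin{Discussion}\rm}{\end{Discussion}}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\s}{\mathfrak{S}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\shift}{\mathsf{\Sigma}}
\newcommand{\rhom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\coker}{\operatorname{Coker}}
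\newcommand{\depth}{\operatorname{depth}}
\newcommand{\amp}{\operatorname{amp}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title[Finiteness of semidualizing complexes]{Finiteness of semidualizing complexes over nonlocal rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{semidualizing complexes, semidualizing modules, reflexivity, Picard group, Betti numbers, generic freeness}
\subjclass[2020]{13D09, 13D02, 13C20, 13H10}

\begin{abstract}
We prove that a commutative Noetherian ring has only finitely many semidualizing complexes, up to twisting by invertible complexes, if it is quasi-excellent, has a dualizing complex, or is essentially of finite type over a semilocal ring. Previously this was known for semilocal rings, through Nasseh and Sather-Wagstaff's solution of a problem of Vasconcelos. The statement fails for arbitrary Noetherian rings. Over every Noetherian ring, however, only finitely many classes of semidualizing complexes are reflexive with respect to a given one. The main tool is a rigidity theorem: on a fixed dense open subset of an irreducible closed set, a semidualizing complex whose first Betti numbers do not jump is determined by its generic stalk. We give examples that show the role of the hypotheses, and we answer two questions of Frankild and Sather-Wagstaff on amplitudes.
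\end{abstract}
\maketitle

\section*{Introduction}

A commutative Noetherian ring $R$ can carry several duality theories. Each comes from a semidualizing complex, that is, a homologically finite complex $C$ whose derived endomorphism ring is $R$; see~\ref{sd}. The ring itself is an example, as is a dualizing complex in the sense of Grothendieck~\cite{Ha}. Semidualizing modules go back to Foxby~\cite{Fo}, Vasconcelos~\cite{Va}, and Golod~\cite{Go}. Complexes entered through the work of Avramov and Foxby~\cite{AF} on ring homomorphisms, and Christensen~\cite{Ch} developed their general theory.

The basic question is how many such dualities there are. In 1974 Vasconcelos~\cite{Va} asked whether a Cohen-Macaulay local ring has only finitely many semidualizing modules. Christensen and Sather-Wagstaff~\cite{CS} proved this for rings containing a field. Nasseh and Sather-Wagstaff~\cite{NS} then proved finiteness for semidualizing complexes over every local ring, and deduced it for semilocal rings.

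The theory over nonlocal rings was set up by Frankild and Sather-Wagstaff~\cite{FS} and continued in~\cite{AIL,FST}. Here one must allow for twists: if $L$ is an invertible complex, such as a shift of a rank $1$ projective module, then $C\lotimes_RL$ is semidualizing along with $C$. We write $\s(R)$ for the set of semidualizing complexes up to such twists. Semidualizing modules have been classified over some special nonlocal rings, for instance determinantal rings~\cite{SW}. To our knowledge, though, the finiteness of $\s(R)$ has been open even for finitely generated algebras over a field. Our first result settles this. It is contained in Theorem~\ref{main} and Corollary~\ref{classes}.

\medskip

\noindent\textbf{Theorem I.}
\emph{Assume that $R$ is quasi-excellent, has a dualizing complex, or is essentially of finite type over a semilocal ring. There is a finite set $\mathcal{P}$ of prime ideals with the following properties.
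\begin{enumerate}[\quad\rm(a)]
\item Each prime $\q$ contains a prime $\p\in\mathcal{P}$ for which the localization map $\s(R_\q)\to\s(R_\p)$ is injective. In particular, the numbers $|\s(R_\q)|$ are bounded.
\item The map $\s(R)\to\prod_{\p\in\mathcal{P}}\s(R_\p)$ is injective. In particular, $\s(R)$ is finite.
\end{enumerate}
Consequently, $R$ has finitely many semidualizing modules up to isomorphism if and only if $\Pic(R)$ is finite.}

\medskip

Some hypothesis is needed, already for domains of dimension $1$. Part of the theorem nevertheless holds with no hypothesis at all; this is Theorem~\ref{factors}.

\medskip

\noindent\textbf{Theorem II.}
\emph{Let $R$ be any commutative Noetherian ring and $Z$ a homologically finite complex with $\supp_R(Z)=\spec(R)$. Up to twisting, there are only finitely many semidualizing complexes $B$ such that $Z\simeq B\lotimes_RY$ for some homologically finite $Y$. In particular, for each semidualizing complex $C$, only finitely many classes in $\s(R)$ are $C$-reflexive.}

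\medskip

The obstacle in passing from local to global rings is uniformity. Two complexes that agree at a prime $\p$ agree on a neighborhood of $\p$, but the neighborhood depends on the complexes. Infinitely many semidualizing complexes might therefore share a generic stalk and differ from each other at more and more special points. The next result, Corollary~\ref{rigid2}, shows that on one fixed neighborhood this can happen only through a jump in the Betti numbers.

\medskip

\noindent\textbf{Theorem III.}
\emph{Let $R$ be any commutative Noetherian ring and $\p$ a prime ideal generated by $e$ elements. There is an element $s\notin\p$ with the following property. Let $\q\supseteq\p$ be a prime with $s\notin\q$, and let $B,B'$ be semidualizing $R_\q$-complexes with $\inf(B)=0=\inf(B')$. If
$$\beta_i^{R_\q}(B)=\beta_i^{R_\p}(B_\p)\quad\text{and}\quad\beta_i^{R_\q}(B')=\beta_i^{R_\p}(B'_\p)\quad\text{for } i\leq e+1,$$
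then $B_\p\simeq B'_\p$ implies $B\simeq B'$.}

\medskip

The proof, in Sections~\ref{sec2} and~\ref{sec3}, removes the denominators from a generic isomorphism in two stages. Modulo $\p$, the modules $\ext_R^i(R/\p,R)$ determine a lattice in a tensor product, one factor of which is the generic fibre of the resolution of $B$. This lattice does not depend on $B$, and that forces the isomorphism to be integral modulo $\p$, up to a scalar. What remains is a unipotent problem, which generic freeness solves. Section~\ref{sec4} gives conditions that prevent Betti numbers from jumping. Section~\ref{sec5} contains Theorems I and II, and a numerical criterion, valid over every Noetherian ring, for a family of semidualizing complexes to be finite. The local theorem of~\cite{NS} is an input to these results. We do not reprove it, and we obtain no explicit bound on $|\s(R)|$.

Two examples mark the limits of the results.

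Example~\ref{hochster} is a domain of dimension $1$ for which $\s(R)$ is infinite. It shows that Theorem I needs a hypothesis on $R$, and that Theorem III needs the hypothesis on Betti numbers.

Example~\ref{ampex} is a ring with connected spectrum, a dualizing complex $D$, and a semidualizing complex $C$ such that $\amp(C)$ exceeds both $\amp(D)$ and the amplitude of every localization of $C$ at a prime. This answers Questions 2.11 and 3.6 of~\cite{FS} in the negative.

Notation and the results we quote are gathered in Section~\ref{sec1}.

\section{Complexes and Betti numbers}\label{sec1}

\noindent\emph{All rings are commutative and Noetherian, and $R$ denotes such a ring.}

\begin{para}\label{notation}
Complexes are indexed homologically, and $X^i$ means $X_{-i}$. The derived category is $\D(R)$ and its shift is $\shift$. We write $\simeq$ for isomorphism in $\D(R)$, and $\sim$ for isomorphism up to shift. We set $\ext^i_R(X,Y)=\Hom_{\D(R)}(X,\shift^iY)$.

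The least and greatest degrees in which $X$ has homology are $\inf(X)$ and $\sup(X)$, and their difference is $\amp(X)$. The complex $X$ is \emph{homologically degreewise finite} if each $\HH_i(X)$ is finitely generated, and \emph{homologically finite} if $\HH(X)$ is. We write $X_{\leq m}$ for the subcomplex formed by the $X_i$ with $i\leq m$, and $\tau_{\leq m}X$ for the complex
$$0\to\coker(\partial_{m+1})\to X_{m-1}\to X_{m-2}\to\cdots.$$
One has $X\simeq\tau_{\leq m}X$ when $\sup(X)\leq m$.

Let $R$ be local and $X$ homologically degreewise finite and bounded below. Then $X$ has a minimal free resolution $P$, which begins in degree $\inf(X)$. The rank of $P_i$ is the Betti number $\beta^R_i(X)$.
\end{para}

\begin{para}\label{sd}
A homologically finite complex $C$ is \emph{semidualizing} when the homothety morphism $R\to\rhom_R(C,C)$ is an isomorphism. This condition passes to localizations and can be checked at the maximal ideals~\cite[(2.3)]{FS}. A homologically finite complex $X$ is \emph{$C$-reflexive} when $\rhom_R(X,C)$ is homologically bounded and the biduality morphism $X\to\rhom_R(\rhom_R(X,C),C)$ is an isomorphism.

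A homologically finite complex $L$ is \emph{invertible} when $L_\m\sim R_\m$ for each maximal ideal $\m$. Semidualizing complexes $C,C'$ are \emph{equivalent} when $C'\simeq C\lotimes_RL$ for an invertible $L$, and $\s(R)$ is the set of equivalence classes. For a local ring these are the classes under $\sim$.
\end{para}

\begin{para}\label{facts}
We use the following known results.
\begin{enumerate}[\quad(a)]
\item\label{fNS} If $R$ is local, then $\s(R)$ is finite~\cite{NS}.
\item\label{fdepth} If $R$ is local with residue field $k$ and depth $d$, and $C$ is semidualizing with $\inf(C)=0$, then $\ext_R^d(k,C)\neq0$. This follows by comparing lowest terms in the equality $P^R_C(t)I_R^C(t)=I_R^R(t)$ of Poincar\'e and Bass series; see~\cite[(1.5)]{FS}.
\item\label{feval} If $B,C$ are semidualizing and $B$ is $C$-reflexive, then $C\simeq B\lotimes_R\rhom_R(B,C)$; see~\cite[(3.1)]{FS}.
\item\label{fflat} If $R\to S$ is a flat local homomorphism, then $-\lotimes_RS$ defines an injective map $\s(R)\to\s(S)$; see~\cite[(4.5), (4.9)]{FS}.
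\end{enumerate}
\end{para}

The next lemma is also known, see~\cite{AIL,FST}. We include its short proof.

\begin{lem}\label{locglob}
Semidualizing complexes $C,C'$ are equivalent if and only if $C_\m\sim C'_\m$ for each maximal ideal $\m$.
\end{lem}

\begin{proof}
The condition is clearly necessary. Assume it holds. The complex $L=\rhom_R(C,C')$ is homologically degreewise finite, and its formation commutes with localization. If $C'_\m\simeq\shift^iC_\m$, then $L_\m\simeq\shift^iR_\m$, and
$$\inf(C')-\sup(C)\leq i\leq\sup(C')-\inf(C).$$
Thus $L$ is homologically bounded, hence invertible. The evaluation morphism $C\lotimes_RL\to C'$ is an isomorphism because it is one at each $\m$.
\end{proof}

\begin{para}\label{generic}
For a prime ideal $\p$ and an element $s\notin\p$, set
$$U(\p,s)=\{\q\in\spec(R)\mid\p\subseteq\q\text{ and }s\notin\q\}.$$
\begin{enumerate}[\quad(a)]
\item\label{gfree} Let $M$ be a finitely generated $R$-module and $\gr_\p(M)=\bigoplus_j\p^jM/\p^{j+1}M$. By generic freeness~\cite[(24.1)]{Ma}, applied to the finitely generated $R/\p$-algebra $\gr_\p(R)$, there is an $s\notin\p$ such that $\gr_\p(M)_s$ is free over $(R/\p)_s$. If $\p M=0$, this says that $M_s$ is free over $(R/\p)_s$.
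\item\label{gcover} If an element $s_\p\notin\p$ is chosen for each prime $\p$, then finitely many of the sets $U(\p,s_\p)$ cover $\spec(R)$. Otherwise there is a minimal closed set that is not contained in a finite union of them. It is irreducible, say $V(\p)$. But then $V(\p)\smallsetminus U(\p,s_\p)$ is a smaller such set.
\end{enumerate}
\end{para}

It is convenient to name the hypothesis of Theorem III.

\begin{para}\label{steady}
Let $R$ be local, $\p$ a prime ideal, $B\not\simeq0$ a homologically finite complex, and $n\geq0$. We call $B$ \emph{$n$-steady along $\p$} if
$$\beta_i^R(B)=\beta_i^{R_\p}(B_\p)\quad\text{for all }i\leq\inf(B)+n.$$
This property is unchanged by shifts, and it implies $\inf(B_\p)=\inf(B)$.

Let $P$ be the minimal free resolution of $B$ and $\kappa$ the fraction field of $R/\p$. Then $\beta_i^{R_\p}(B_\p)$ is the dimension of $\HH_i(\kappa\otimes_RP)$. It equals the rank of $P_i$ exactly when $\kappa\otimes\partial_i$ and $\kappa\otimes\partial_{i+1}$ are zero. Hence $B$ is $n$-steady along $\p$ if and only if
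$$\partial_i(P_i)\subseteq\p P_{i-1}\quad\text{for all }i\leq\inf(B)+n+1.$$
For a complex over a localization $R_\q$ with $\q\supseteq\p$, we write ``along $\p$'' for ``along $\p R_\q$''.
\end{para}

\section{Lattices and isomorphisms of complexes}\label{sec2}

This section contains two devices for removing denominators. Neither involves semidualizing complexes. In the first, $\otimes$ is the Kronecker product of matrices.

\begin{lem}\label{kron}
Let $A$ be a local domain with fraction field $\kappa$. Let $u_0,\dots,u_n$ and $v$ be square matrices over $\kappa$, with $u_0$ and $v$ of positive size. If each $u_a\otimes v$ is an invertible matrix over $A$, then there is a nonzero $\lambda\in\kappa$ such that each $\lambda u_a$ is an invertible matrix over $A$.
\end{lem}

\begin{proof}
Since $A$ is local, some entry of $u_0\otimes v$ is a unit. Write it as $\mu\lambda$, where $\mu$ is an entry of $u_0$ and $\lambda$ is an entry of $v$. The matrix $\lambda u_a$ is a submatrix of $u_a\otimes v$, so it has entries in $A$. Likewise $\mu v$ has entries in $A$, and hence so does $\lambda^{-1}v$. If $v$ has size $r\geq1$ and $u_a$ has size $r_a$, then
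$$\det(\lambda u_a)^{r}\det(\lambda^{-1}v)^{r_a}=\det(u_a\otimes v)$$
is a unit of $A$. Therefore $\det(\lambda u_a)$ is a unit.
\end{proof}

\begin{para}\label{Mdef}
Let $(F,\partial)$ be a bounded complex of finitely generated free $R$-modules and $\p$ a prime ideal. Write $H_i$ for the module of homomorphisms $F\to F$ of degree $i$, and set
$$M(F,\p)=H_{-1}\big/\{\partial w-w\partial\mid w\in\p H_0\}.$$
This is a finitely generated module, and its formation commutes with localization.
\end{para}

The next result is modeled on the theorem of Kostant and Rosenlicht that orbits of unipotent groups on affine varieties are closed~\cite{Ro}. The relevant group is $1+\p H_0$. It is essential that the hypothesis on $M(F,\p)$ does not involve the second differential.

\begin{prop}\label{unip}
In the notation of~\ref{Mdef}, assume that $R$ is local and that $\gr_\p(M(F,\p))$ is torsion-free over $R/\p$. Let $\partial'\in H_{-1}$. If $\partial'u=u\partial$ for some $u\in1+\p(H_0)_\p$, then $\partial'g=g\partial$ for some $g\in1+\p H_0$.
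\end{prop}

\begin{proof}
Set $M=M(F,\p)$. As $R$ is local, $1+\p H_0$ is a group. We first construct, for each $j\geq0$, an element $g_j\in1+\p H_0$ with
$$g_j^{-1}\partial'g_j-\partial\in\p^jH_{-1}.$$
Take $g_0=1$. Given $g_j$, write $g_j^{-1}\partial'g_j=\partial+\delta$ with $\delta\in\p^jH_{-1}$, and write $g_j^{-1}u=1+v$ with $v\in\p(H_0)_\p$. The hypothesis on $u$ reads $(\partial+\delta)(1+v)=(1+v)\partial$, that is,
$$\delta=-(\partial v-v\partial)-\delta v\quad\text{in }(H_{-1})_\p.$$
Since $\delta v$ lies in $\p^{j+1}(H_{-1})_\p$, the class of $\delta$ in $\p^jM/\p^{j+1}M$ vanishes after localization at $\p$. That module is torsion-free over $R/\p$, so the class is zero. Thus
$$\delta=-(\partial w-w\partial)+\epsilon\quad\text{for some }w\in\p H_0\text{ and }\epsilon\in\p^{j+1}H_{-1}.$$
It follows that
$$(\partial+\delta)(1+w)-(1+w)\partial=\epsilon+\delta w\in\p^{j+1}H_{-1},$$
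so $g_{j+1}=g_j(1+w)$ has the required property.

Now consider the $R$-linear map $\Delta\colon H_0\to H_{-1}$ given by $\Delta(g)=\partial'g-g\partial$. We have $\Delta(g_j)\in\p^jH_{-1}$, and therefore $\Delta(1)\in\Delta(\p H_0)+\p^jH_{-1}$ for every $j$. Krull's intersection theorem gives $\Delta(1)\in\Delta(\p H_0)$. Hence $\Delta(g)=0$ for some $g\in1+\p H_0$.
\end{proof}

\section{Localization: rigidity}\label{sec3}

Here we prove Theorem III. The lattices mentioned in the introduction come from the following maps, which refine the equality of series in~\ref{facts}\eqref{fdepth}.

\begin{para}\label{rho}
Let $\p$ be a prime ideal, $A=R/\p$, and $B$ a homologically finite $R$-complex. An element $w\in\HH_a(A\lotimes_RB)$ is the same as a morphism $\shift^aA\to A\lotimes_RB$ in $\D(A)$, and we regard it as a morphism in $\D(R)$. Composing it with $\eta\lotimes_RB$, for a morphism $\eta\colon A\to\shift^{a+j}R$, gives a morphism $\shift^aA\to\shift^{a+j}B$. This defines an $A$-linear map
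$$\rho^B_{a,j}\colon\ext_R^{a+j}(A,R)\longrightarrow\Hom_A\big(\HH_a(A\lotimes_RB),\,\ext^j_R(A,B)\big).$$
The construction commutes with localization. It is also natural in $B$: for a morphism $\alpha\colon B\to B'$ and each $\eta$, one has
\begin{equation}\label{natural}\tag{$\dagger$}
\rho^{B'}_{a,j}(\eta)\circ\HH_a(A\lotimes_R\alpha)=\ext^j_R(A,\alpha)\circ\rho^B_{a,j}(\eta).
\end{equation}
\end{para}

Part~\eqref{ampbound} of the next lemma is a local statement. Example~\ref{ampex} shows that local amplitudes do not bound the global one.

\begin{lem}\label{split}
Let $R$ be local, $\p$ a prime ideal generated by $e$ elements, and $A=R/\p$. Let $B$ be a semidualizing complex with $\inf(B)=0$ that is $n$-steady along $\p$, and let $P$ be its minimal free resolution.
\begin{enumerate}[\quad\rm(a)]
\item\label{surj} For $0\leq a\leq n$ one has $\HH_a(A\lotimes_RB)=P_a/\p P_a$, and $\rho^B_{a,j}$ is a split surjection for every $j$.
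\item\label{ampbound} One has $\sup(B)\leq e$.
\end{enumerate}
\end{lem}

\begin{proof}
\eqref{surj} Set $W_a=P_a/\p P_a$. By~\ref{steady}, the complex $A\otimes_RP$ has zero differential in degrees at most $n+1$. So for $a\leq n$ its homology in degree $a$ is $W_a$, and $\shift^aW_a$ is a direct summand of it.

The map
$$\Hom_{\D(R)}(A,\shift^{a+j}R)\to\Hom_{\D(R)}(A\lotimes_RB,\shift^{a+j}B),\qquad\eta\mapsto\eta\lotimes_RB$$
is bijective, because under adjunction it is composition with the homothety morphism of $B$. The map $\rho^B_{a,j}$ is this bijection followed by restriction to the summand $\shift^aW_a$. Here we identify $\Hom_{\D(R)}(\shift^aW_a,\shift^{a+j}B)$ with $\Hom_A(W_a,\ext_R^j(A,B))$, as we may since $W_a$ is free of finite rank over $A$. Thus $\rho^B_{a,j}$ is a split surjection.

\eqref{ampbound} As $W_0\neq0$, part~\eqref{surj} with $a=0$ gives $\ext^j_R(A,B)=0$ for $j<0$. For every $A$-module $N$ it follows that
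$$\rhom_R(N,B)\simeq\rhom_A(N,\rhom_R(A,B))$$
has no homology in positive degrees. Let $K$ be the Koszul complex on $e$ generators of $\p$. Its homology consists of $A$-modules in nonnegative degrees, so $\sup(\rhom_R(K,B))\leq0$. Since $K\otimes_RB\simeq\shift^e\rhom_R(K,B)$, we get $\sup(K\otimes_RB)\leq e$. Finally, $\sup(B)\leq\sup(K\otimes_RB)$ by the Koszul long exact sequences and Nakayama's Lemma.
\end{proof}

The point of the next theorem is that $s$ and $G$ are chosen before $\q$ and $B$. We do not claim that $G_\q$ is semidualizing for every $\q$. Example~\ref{hochster} shows that steadiness cannot be omitted.

\begin{thm}\label{rigid}
Let $\p$ be a prime ideal of $R$ generated by $e$ elements, and let $B_0$ be a semidualizing $R_\p$-complex with $\inf(B_0)=0$. There are an element $s\notin\p$ and a homologically finite $R_s$-complex $G$ with the following property. If $\q\in U(\p,s)$, and $B$ is a semidualizing $R_\q$-complex that is $(e+1)$-steady along $\p$ and satisfies $B_\p\simeq B_0$, then $B\simeq G_\q$.
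\end{thm}

\begin{proof}
Set $n=e+1$, $d=\depth(R_\p)$, and $A=R/\p$, and let $\kappa$ be the fraction field of $A$.

\emph{Step 1: the choice of $s$ and $G$.} We replace $R$ finitely many times by a ring $R_s$ with $s\notin\p$. Let $P^0$ be the minimal free resolution of $B_0$. After one such replacement, there is a complex $(F,\partial)$ of finitely generated free $R$-modules, in degrees $0,\dots,n$, with $F_\p=P^0_{\leq n}$. Set $G=\tau_{\leq e}F$.

The space $V_0=\ext^d_{R_\p}(\kappa,B_0)$ is nonzero by~\ref{facts}\eqref{fdepth}. Let $L$ be the $A$-span of a basis of $V_0$. Set $E^i=\ext^i_R(A,R)$, and for $0\leq a\leq n$ consider the composite
$$E^{a+d}\longrightarrow\ext^{a+d}_{R_\p}(\kappa,R_\p)\xrightarrow{\ \rho^{B_0}_{a,d}\ }\Hom_\kappa(\kappa\otimes_RF_a,V_0).$$
Its image is a finitely generated $A$-module. It spans the target over $\kappa$, by Lemma~\ref{split}\eqref{surj} applied to $R_\p$ and its maximal ideal. The submodule $\Hom_A(F_a/\p F_a,L)$ has the same two properties, so the two agree once a nonzero element of $A$ is inverted. Using this and~\ref{generic}\eqref{gfree}, we arrange the following.
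\begin{enumerate}[\quad(1)]
\item For $0\leq a\leq n$, the image of $E^{a+d}$ is $\Hom_A(F_a/\p F_a,L)$.
\item The $A$-module $E^d$ is free.
\item The $A$-module $\gr_\p(M(F,\p))$ is free.
\end{enumerate}
No further element will be inverted uniformly. Let $\q$ and $B$ be as in the statement. Conditions (1)--(3) pass to $R_\q$, so from now on we assume that $R$ is local with maximal ideal $\q$. We must prove $B\simeq G$.

\emph{Step 2: integrality modulo $\p$.} Steadiness gives $\inf(B)=\inf(B_\p)=0$. Let $P$ be the minimal free resolution of $B$, and set $W_a=P_a/\p P_a$ and $V=\ext_R^d(A,B)$. By Lemma~\ref{split}\eqref{surj}, the map
$$\rho^B_{a,d}\colon E^{a+d}\to\Hom_A(W_a,V)$$
is a split surjection for $0\leq a\leq n$. The case $a=0$ and condition (2) show that $V$ is free over $A$. So $\Hom_A(W_a,V)$ embeds in $\Hom_\kappa(\kappa\otimes_AW_a,\kappa\otimes_AV)$, and it is the image of $E^{a+d}$ there.

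Fix an isomorphism $\alpha\colon B_0\to B_\p$ in $\D(R_\p)$. It induces isomorphisms
$$\alpha_a\colon\kappa\otimes_RF_a\to\kappa\otimes_AW_a\quad(0\leq a\leq n)
\qquad\text{and}\qquad\alpha_V\colon V_0\to\kappa\otimes_AV.$$
By~\eqref{natural} and condition (1), the assignment $\psi\mapsto\alpha_V\psi\alpha_a^{-1}$ carries $\Hom_A(F_a/\p F_a,L)$ bijectively onto $\Hom_A(W_a,V)$. Choose $A$-bases of the modules $F_a/\p F_a$, $W_a$, $L$, and $V$. The previous sentence then says that each matrix $(\alpha_a^{-1})^{\mathrm{T}}\otimes\alpha_V$ is invertible over $A$.

Both $\alpha_0$ and $\alpha_V$ have positive size. Lemma~\ref{kron} provides a nonzero $\lambda\in\kappa$ such that every $\lambda^{-1}\alpha_a$ is invertible over $A$. We multiply $\alpha$ by a unit of $R_\p$ with residue $\lambda^{-1}$. After this change, each $\alpha_a$ restricts to an isomorphism $F_a/\p F_a\to W_a$.

\emph{Step 3: lifting.} Lift these isomorphisms to $R$-linear maps $h_a\colon F_a\to P_a$. They are bijective, since $R$ is local. Represent $\alpha$ by a chain map $f\colon P^0\to P_\p$. The complexes $\kappa\otimes P^0$ and $\kappa\otimes P$ have zero differential in degrees at most $n+1$, so $\kappa\otimes f_a=\alpha_a$ for $a\leq n$. In degrees $0,\dots,n$, set
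$$\partial'=h^{-1}\partial^Ph\qquad\text{and}\qquad u=h^{-1}f.$$
Then $\partial'$ is defined over $R$, the map $u$ is congruent to the identity modulo $\p R_\p$, and $\partial'u=u\partial$. By condition (3) and Proposition~\ref{unip}, there is an automorphism $g$ of the graded $R$-module $F$ with $\partial'g=g\partial$. Thus $hg\colon F\to P_{\leq n}$ is an isomorphism of complexes.

Lemma~\ref{split}\eqref{ampbound} gives $\sup(B)\leq e$. As $n=e+1$, we conclude that
\[B\simeq\tau_{\leq e}P=\tau_{\leq e}(P_{\leq n})\cong\tau_{\leq e}F=G.\qedhere\]
\end{proof}

Theorem III from the introduction is the case $\inf(B)=0=\inf(B')$ of the next result.

\begin{cor}\label{rigid2}
Let $\p$ be a prime ideal of $R$ generated by $e$ elements. There is an $s\notin\p$ with the following property. If $\q\in U(\p,s)$, and $B,B'$ are semidualizing $R_\q$-complexes that are $(e+1)$-steady along $\p$, then $B_\p\sim B'_\p$ implies $B\sim B'$.
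\end{cor}

\begin{proof}
The set $\s(R_\p)$ is finite by~\ref{facts}\eqref{fNS}. Choose a representative with infimum $0$ in each class, and let $s$ be the product of the elements that Theorem~\ref{rigid} attaches to them. Shift $B$ and $B'$ so that both localize to the same representative. Then both are isomorphic to the corresponding complex $G_\q$.
\end{proof}

\section{Localization: Betti numbers}\label{sec4}

We now give two sufficient conditions for steadiness that are uniform in the complex. Both rest on the following observation.

\begin{lem}\label{factor}
Let $A$ be a local ring, and let $W,Y\not\simeq0$ be homologically degreewise finite and bounded below $A$-complexes. Set $T=W\lotimes_AY$. If $\HH_j(T)$ is free for $j\leq\inf(T)+n$, then the minimal free resolution of $W$ has zero differential in degrees at most $\inf(W)+n+1$.
\end{lem}

\begin{proof}
Let $P$ and $Q$ be the minimal free resolutions of $W$ and $Y$. Then $P\otimes_AQ$ is the minimal free resolution of $T$, and $\inf(T)=\inf(W)+\inf(Y)$.

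Suppose that a minimal free complex begins in degree $b$ and has free homology in that degree. The image of $\partial_{b+1}$ is then a direct summand contained in the radical, so it is zero, and the term in degree $b$ splits off. Repeating this argument shows that $P\otimes_AQ$ has zero differential in degrees at most $\inf(T)+n+1$.

Let $y$ be a basis element of $Q_{\inf(Y)}$. For $x\in P_i$ with $i\leq\inf(W)+n+1$, we get $\partial(x)\otimes y=\partial(x\otimes y)=0$. Hence $\partial(x)=0$.
\end{proof}

\begin{prop}\label{steadyZ}
Let $\p$ be a prime ideal, $n\geq0$ an integer, and $Z$ a homologically finite $R$-complex with $Z_\p\not\simeq0$. There is an $s\notin\p$ with the following property. If $\q\in U(\p,s)$, and $B,Y$ are homologically finite $R_\q$-complexes with $B\lotimes_{R_\q}Y\simeq Z_\q$, then $B$ is $n$-steady along $\p$.
\end{prop}

\begin{proof}
Set $A=R/\p$ and $T=A\lotimes_RZ$. Only finitely many of the modules $\HH_j(T)$ with $j\leq\inf(Z_\p)+n$ are nonzero. Choose $s$ so that all of them become free over $A_s$. For $\q\in U(\p,s)$ we have $\inf(T_\q)\leq\inf(T_\p)=\inf(Z_\p)$ and
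$$T_\q\simeq(A_\q\lotimes_{R_\q}B)\lotimes_{A_\q}(A_\q\lotimes_{R_\q}Y).$$
If $P$ is the minimal free resolution of $B$, then $P/\p P$ is the minimal free resolution of the first factor. Now apply Lemma~\ref{factor} and~\ref{steady}.
\end{proof}

Say that a domain $A$ is \emph{Gorenstein on an open set} if $A_a$ is Gorenstein for some nonzero $a\in A$. The next result uses this condition in the spirit of the work of Takahashi~\cite{Ta} and Kimura~\cite{Ki} on loci of finite injective dimension. It requires neither a dualizing complex nor finite Krull dimension. Example~\ref{hochster} shows that the condition cannot be dropped.

\begin{prop}\label{steadyG}
Let $\p$ be a prime ideal such that $R/\p$ is Gorenstein on an open set, and let $n\geq0$. There is an $s\notin\p$ such that, for each $\q\in U(\p,s)$, every semidualizing $R_\q$-complex is $n$-steady along $\p$.
\end{prop}

\begin{proof}
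Set $A=R/\p$, $d=\depth(R_\p)$, $m=d+n$, and $E^i=\ext^i_R(A,R)$. Let $X$ be the $R$-dual of a resolution of $A$ by finitely generated free $R$-modules, and set $N=\coker(X^m\to X^{m+1})$. By~\ref{generic}\eqref{gfree} we can choose $s$ so that $A_s$ is Gorenstein and the modules
$$E^0,\dots,E^m,\qquad\gr_\p(R),\qquad\gr_\p(N)$$
become free over $A_s$. Localize at a prime $\q\in U(\p,s)$. Thus $R$ is local with maximal ideal $\q$, and $A$ is a Gorenstein local ring, say of dimension $h$.

We claim that the local cohomology modules $\HH^i_\q(R)$ and $\HH^i_\q(N)$ vanish for $i<h$. Let $y_1,\dots,y_h\in\q$ lift a maximal $A$-regular sequence. Each module $N/\p^jN$ has a finite filtration by free $A$-modules, so the sequence is weakly regular on it. Therefore, if $y_iv\in(y_1,\dots,y_{i-1})N$, then $v\in(y_1,\dots,y_{i-1})N+\p^jN$ for all $j$. Krull's intersection theorem gives $v\in(y_1,\dots,y_{i-1})N$. So the sequence is weakly regular on $N$. The same argument applies to $R$, and the claim follows.

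Set $\mathbf{E}=\rhom_R(A,R)$, viewed in $\D(A)$, and write $(-)^*=\rhom_A(-,A)$. Truncation gives an exact triangle $\mathbf{E}'\to\mathbf{E}\to\mathbf{E}''\to\shift\mathbf{E}'$ in which $\mathbf{E}'$ carries the modules $E^i$ with $i\leq m$, and $\mathbf{E}''$ carries the others. Over $R$, the complex $\mathbf{E}''$ is isomorphic to
$$0\to N\to X^{m+2}\to X^{m+3}\to\cdots$$
with $N$ in cohomological degree $m+1$. By the claim, $\HH^i_\q(\mathbf{E}'')=0$ for $i\leq m+h$. Local duality over $A$, see~\cite[(V.6.2)]{Ha}, then gives $\HH_j((\mathbf{E}'')^*)=0$ for $j\leq m$. The complex $\mathbf{E}'$ has free homology, so it is the direct sum of its shifted homology modules. The dual triangle now yields
$$\HH_j(\mathbf{E}^*)\cong\Hom_A(E^j,A)\quad\text{for }j\leq m.$$
These modules are free, and the one with $j=d$ is nonzero. Hence $\HH_j(\mathbf{E}^*)$ is free for $j\leq\inf(\mathbf{E}^*)+n$.

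Let $B$ be a semidualizing $R$-complex, and set $W=A\lotimes_RB$ and $V=\rhom_R(A,B)$. Since $A$ is Gorenstein and local, biduality holds for all homologically degreewise finite $A$-complexes~\cite[(V.2.1)]{Ha}. Together with the homothety isomorphism and adjunction, this gives isomorphisms in $\D(A)$
$$\mathbf{E}\simeq\rhom_R(W,B)\simeq\rhom_A(W,V)\simeq\rhom_A(W,V^{**})\simeq(W\lotimes_AV^*)^*.$$
The complexes $W$ and $V^*$ are homologically degreewise finite and bounded below, so $\mathbf{E}^*\simeq W\lotimes_AV^*$. Lemma~\ref{factor} and~\ref{steady} show that $B$ is $n$-steady along $\p$.
\end{proof}

\section{Finiteness: global results}\label{sec5}

Our first global result says that jumping Betti numbers are the only way in which a family of semidualizing complexes can be infinite.

\begin{thm}\label{criterion}
For a collection $\mathcal{C}$ of semidualizing $R$-complexes, the following conditions are equivalent:
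\begin{enumerate}[\quad\rm(i)]
\item\label{ci} The image of $\mathcal{C}$ in $\s(R)$ is finite;
\item\label{cii} For each prime $\p$ and each $n\geq0$, there is an $s\notin\p$ such that $C_\q$ is $n$-steady along $\p$ for all $C\in\mathcal{C}$ and all $\q\in U(\p,s)$.
\end{enumerate}
\end{thm}

\begin{proof}
\eqref{ci}$\implies$\eqref{cii}. The steadiness of $C_\q$ depends only on the class of $C$. Apply Proposition~\ref{steadyZ} with $Z=C$ and $Y=R_\q$ to one complex $C$ in each class, and multiply the resulting elements.

\eqref{cii}$\implies$\eqref{ci}. For each prime $\p$, generated by $e$ elements say, choose $s_\p\notin\p$ satisfying both Corollary~\ref{rigid2} and condition~\eqref{cii} with $n=e+1$. By~\ref{generic}\eqref{gcover}, there is a finite set $\mathcal{P}$ of primes such that the sets $U(\p,s_\p)$ with $\p\in\mathcal{P}$ cover $\spec(R)$.

Let $C,C'\in\mathcal{C}$ satisfy $C_\p\sim C'_\p$ for all $\p\in\mathcal{P}$. Corollary~\ref{rigid2} gives $C_\q\sim C'_\q$ for every prime $\q$, so $C$ and $C'$ are equivalent by Lemma~\ref{locglob}. Thus the image of $\mathcal{C}$ embeds in $\prod_{\p\in\mathcal{P}}\s(R_\p)$, which is finite by~\ref{facts}\eqref{fNS}.
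\end{proof}

Next is Theorem II from the introduction. Its last assertion does not rely on any transitivity of reflexivity.

\begin{thm}\label{factors}
Let $Z$ be a homologically finite $R$-complex with $\supp_R(Z)=\spec(R)$. The semidualizing complexes $B$ such that $Z\simeq B\lotimes_RY$ for some homologically finite $Y$ lie in finitely many classes of $\s(R)$.

In particular, if $C$ is semidualizing, then the $C$-reflexive semidualizing complexes lie in finitely many classes. So do all the complexes that occur in sequences $C=C_0,C_1,\dots,C_r$ of semidualizing complexes with each $C_{i+1}$ being $C_i$-reflexive.
\end{thm}

\begin{proof}
The first assertion follows from Proposition~\ref{steadyZ} and Theorem~\ref{criterion}. For the others, take $Z=C$, which has full support. By~\ref{facts}\eqref{feval} and induction, $C\simeq C_r\lotimes_RY$, where $Y$ is a derived tensor product of homologically finite complexes. Such a $Y$ is homologically degreewise finite and bounded below. This is all that the proof of Proposition~\ref{steadyZ} requires of $Y$, so the same argument applies.
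\end{proof}

The next two results contain Theorem I. We consider the following condition on $R$.
\begin{enumerate}[\quad(G)]
\item[(G)] There is a faithfully flat homomorphism $R\to S$ of Noetherian rings such that $S/\mathfrak{P}$ is Gorenstein on an open set for every prime $\mathfrak{P}$ of $S$.
\end{enumerate}

\begin{thm}\label{main}
If $R$ satisfies \textup{(G)}, then there is a finite set $\mathcal{P}$ of primes with the following properties.
\begin{enumerate}[\quad\rm(a)]
\item\label{ma} Each prime $\q$ contains a prime $\p\in\mathcal{P}$ such that $\s(R_\q)\to\s(R_\p)$ is injective. Hence $|\s(R_\q)|\leq\max_{\p\in\mathcal{P}}|\s(R_\p)|<\infty$.
\item\label{mb} The map $\s(R)\to\prod_{\p\in\mathcal{P}}\s(R_\p)$ is injective. Hence $\s(R)$ is finite.
\end{enumerate}
Moreover, the semidualizing $R$-modules form finitely many orbits under $\Pic(R)$, and the action is free.
\end{thm}

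\begin{proof}
\eqref{ma} Assume first that $S=R$. For each prime $\p$, generated by $e$ elements say, choose $s_\p\notin\p$ satisfying both Corollary~\ref{rigid2} and Proposition~\ref{steadyG} with $n=e+1$. Then $\s(R_\q)\to\s(R_\p)$ is injective for all $\q\in U(\p,s_\p)$. Now~\ref{generic}\eqref{gcover} supplies $\mathcal{P}$.

In general, let $\mathcal{P}_S$ be the set just obtained for $S$, and let $\mathcal{P}$ be its image in $\spec(R)$. Given $\q$, choose a prime $\mathfrak{Q}$ of $S$ over it. Choose $\mathfrak{P}\in\mathcal{P}_S$ with $\mathfrak{P}\subseteq\mathfrak{Q}$ and with $\s(S_\mathfrak{Q})\to\s(S_\mathfrak{P})$ injective. The composite
$$\s(R_\q)\to\s(S_\mathfrak{Q})\to\s(S_\mathfrak{P})$$
is injective by~\ref{facts}\eqref{fflat}. It factors through $\s(R_\p)$, where $\p$ is the contraction of $\mathfrak{P}$. So $\s(R_\q)\to\s(R_\p)$ is injective. The bound follows from~\ref{facts}\eqref{fNS}.

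\eqref{mb} This follows from~\eqref{ma} and Lemma~\ref{locglob}.

Finally, let $C,C'$ be semidualizing modules with $C'\simeq C\lotimes_RL$ and $L$ invertible. Localizing shows that $L$ has homology only in degree $0$, so it is a projective module of rank $1$. It is determined by $C$ and $C'$, because $L\cong\Hom_R(C,C\otimes_RL)$. This proves the last assertion.
\end{proof}

\begin{cor}\label{classes}
The conclusions of Theorem~\ref{main} hold if $R$ is quasi-excellent, has a dualizing complex, or is essentially of finite type over a semilocal ring.
\end{cor}

\begin{proof}
If $R$ is quasi-excellent, then each $R/\p$ has open regular locus, so (G) holds with $S=R$. If $R$ has a dualizing complex, then so does $A=R/\p$. That complex becomes a shift of $A$ over the fraction field, and hence over some $A_a$. So $A_a$ is Gorenstein, and again (G) holds with $S=R$.

Let $R$ be essentially of finite type over a semilocal ring $Q$, and let $\widehat{Q}$ be the completion of $Q$ at its Jacobson radical. The ring $S=R\otimes_Q\widehat{Q}$ is faithfully flat over $R$. It is essentially of finite type over a finite product of complete local rings, so it is Noetherian and has a dualizing complex. Thus (G) holds.
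\end{proof}

\begin{disc}
Let $X$ be a scheme with a finite open cover by spectra of rings that satisfy (G). Examples are the schemes of finite type over a field or over $\mathbb{Z}$, and the punctured spectrum of any local ring. Consider the complexes on $X$ with bounded coherent homology and semidualizing stalks. By Theorem~\ref{main}\eqref{mb}, they fall into finitely many classes under stalkwise shift-isomorphism. The proof of Lemma~\ref{locglob}, with sheaf Hom in place of Hom, shows that two complexes in the same class differ by an invertible complex. So the finiteness theorem holds for $X$ as well.
\end{disc}

For one-dimensional domains with canonical modules locally, the openness condition in (G) is exactly what finiteness requires.

\begin{prop}\label{dimone}
Let $R$ be a domain of dimension $1$ such that $R_\m$ has a canonical module for each maximal ideal $\m$. Then $\s(R)$ is finite if and only if $R$ is Gorenstein on an open set.
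\end{prop}

\begin{proof}
If $R$ is Gorenstein on an open set, then (G) holds with $S=R$, since the other prime quotients of $R$ are fields. So $\s(R)$ is finite by Theorem~\ref{main}.

Otherwise $R_\m$ fails to be Gorenstein for infinitely many $\m$. For each of them, the canonical module of $R_\m$ is torsion-free of rank $1$ and not free. It is therefore isomorphic to an $\m R_\m$-primary ideal. Let $I(\m)$ be the contraction of that ideal to $R$. Then $I(\m)_\m$ is the canonical module, while $I(\m)_\n=R_\n$ for each maximal ideal $\n\neq\m$. By~\ref{sd}, the module $I(\m)$ is semidualizing. It fails to be free exactly at $\m$, so the modules $I(\m)$ are pairwise inequivalent.
\end{proof}

\begin{ex}\label{hochster}
The conclusions of Theorem~\ref{main} fail without (G), and those of Proposition~\ref{steadyG} and Corollary~\ref{rigid2} fail without the Gorenstein and steadiness hypotheses, respectively.

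Let $k$ be a field. Apply Hochster's construction~\cite{Ho} to countably many copies of $k[t^3,t^4,t^5]$ and its homogeneous maximal ideal. The result is a Noetherian domain $R$ of dimension $1$ with infinitely many maximal ideals. Each $R_\m$ is the localization of $K[t^3,t^4,t^5]$ at its homogeneous maximal ideal, for some field $K$. These rings have canonical modules and are not Gorenstein. Hence $\s(R)$ is infinite, by Proposition~\ref{dimone}.

Take $\p=0$. Each set $U(\p,s)$ contains a maximal ideal $\m$. The ring $R_\m$ and its canonical module are semidualizing, and they become isomorphic at $\p$, but they are not isomorphic over $R_\m$. The canonical module has two generators and rank $1$, so it is not $0$-steady along $\p$.
\end{ex}

Let $\spec(R)$ be connected. Question 2.11 of~\cite{FS} asks whether the amplitude of a semidualizing complex is the supremum of its amplitudes at the maximal ideals. Question 3.6 asks whether $\amp(C')\leq\amp(C)$ whenever $C,C'$ are semidualizing and $C'$ is $C$-reflexive. We close by answering both.

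\begin{ex}\label{ampex}
We construct a reduced semilocal ring with connected spectrum, a dualizing complex $D$, and a semidualizing complex $C$ such that
$$\amp(C)=2,\qquad\amp(D)=1,\qquad\amp(C_\m)\leq1\text{ for each maximal ideal }\m.$$
Since $D$ is dualizing, $C$ is $D$-reflexive. So both questions have a negative answer.

Let $k$ be a field and $T=k[x,y,z]/(xz,yz)$. Its spectrum is the union of a plane $\Pi$ and a line $\Lambda$, which meet at the origin $o$. Fix rational points $p\in\Pi$ and $\ell\in\Lambda$ other than $o$. Let $D_T$ be the dualizing complex of $T$, normalized at the closed points. Its homology lies in degree $2$ at $p$ and in degree $1$ at $\ell$. At $o$, where $T$ has depth $1$ and dimension $2$, it lies in degrees $1$ and $2$.

Let $R$ be the semilocalization of $T\otimes_kT\otimes_kT$ at the three points
$$a=(o,p,\ell),\qquad b=(p,o,\ell),\qquad c=(p,\ell,o).$$
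The irreducible set $\Pi\times\Pi\times\Lambda$ contains $a$ and $b$, and the irreducible set $\Pi\times\Lambda\times\Lambda$ contains $b$ and $c$. Thus $\spec(R)$ is connected.

Let $D$ and $C$ be the localizations of $D_T\otimes_kD_T\otimes_kD_T$ and $D_T\otimes_kT\otimes_kD_T$, respectively. The first is dualizing for $R$. The second is a flat base change of a dualizing complex of $T\otimes_kT$, so it is semidualizing. The K\"unneth formula gives the degrees in which they have homology at each point:
$$\begin{array}{c|ccc}
 & a & b & c\\ \hline
D & \{4,5\} & \{4,5\} & \{4,5\}\\
C & \{2,3\} & \{3\} & \{3,4\}
\end{array}$$
The asserted amplitudes can be read from this table.
\end{ex}

\end{document}
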